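# Cardinals can determine the universe in the presence of supercompact cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct class forcing extensions in which every transitive set model of a fixed fragment of ZFC that is correct about cardinals is a rank initial segment of the universe. In these extensions the power set operation is $\Sigma_1$ in the predicate Card, and no proper inner model has the same cardinals as $V$. The forcing preserves supercompact and extendible cardinals and Vopěnka's Principle. This solves a problem posed by Väänänen in 1982 and answers two questions of Väänänen and Welch.

## 1. Introduction

Let Card be the class of infinite cardinals. We consider two statements.

- **(P)** The relation $y=\mathcal P(x)$ is definable without parameters by a $\Sigma_1$ formula in the vocabulary $\{\in,\mathrm{Card}\}$.
- **(U)** No proper inner model of ZFC has the same cardinals as $V$.

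Väänänen introduced (P) in [14]. It is equivalent to the $\Delta$-equivalence of second-order logic and the logic $L(I)$ of the Härtig equicardinality quantifier. In [15] he asked whether (P) is consistent with a supercompact cardinal, relative to the consistency of a supercompact cardinal.

### Previous results

Väänänen and Welch [16] proved (P) assuming that $V=L[E]$ and there is no inner model with a Woodin cardinal. Their results on (U) are confined to the same range. They asked how large a cardinal can be compatible with (P), and whether (U) is consistent at the level of a supercompact cardinal (Questions 3 and 4 in the arXiv version).

The strongest result on (P) known to me is due to Schlutzenberg [11]. From an iterable $M_2^\#$ he obtained a model of (P) with two Woodin cardinals. He asked whether (P) is consistent with two Woodin cardinals and a measurable above them.

A local form of (U) is due to Veličković [17]: under Martin's Maximum, every inner model with the correct $\omega_2$ includes $\mathcal P(\omega_1)$.

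### New results

A transitive model $M$ is *cardinal-correct* if its cardinals are exactly the true cardinals that belong to it. Its *height* is $M\cap\mathrm{Ord}$.

Fix a sentence $\tau$ that is provable in ZFC and true in every $V_\delta$ with $\delta=\beth_\delta$, and that includes:

- Extensionality, Foundation, Pairing, Union, Infinity and Power Set;
- "every set is equinumerous with an ordinal";
- the existence and basic properties of ranks, ordinal sums, Gödel pairing and Mostowski collapses;
- "$\langle\aleph_\beta:\beta\le\alpha\rangle$ exists for every ordinal $\alpha$";
- the finitely many instances of Separation used below.

**Theorem A.** *Let $\theta$ be an uncountable strong limit cardinal, and suppose that $2^\chi=\chi^+$ for all cardinals $\chi\ge\theta$. There is a definable class forcing that adds no subsets of $\theta$, preserves ZFC, preserves Vopěnka's Principle and all supercompact and extendible cardinals above $\theta$, and forces the following.*

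1. *The cardinal-correct transitive set models of $\tau$ of height greater than $\theta$ are exactly the sets $V_\delta$ with $\delta=\beth_\delta>\theta$.*
2. *Every inner model whose cardinals agree with the true cardinals above some ordinal is the whole universe. In particular, (U) holds.*
3. *If the ground model satisfies GCH, then (P) holds.*

For $\theta=\aleph_\omega$, the restriction on the height in (1) is vacuous.

**Corollary B.** *Let $H$ be any of the following: there is a supercompact cardinal; there is an extendible cardinal; Vopěnka's Principle; the rank-into-rank axiom $I_0$. If $\mathrm{ZFC}+H$ is consistent, so is $\mathrm{ZFC}+H+(\mathrm P)+(\mathrm U)$. Moreover, every $\Sigma_2$ sentence consistent with $\mathrm{ZFC}+\mathrm{GCH}$ is consistent with $\mathrm{ZFC}+(\mathrm P)+(\mathrm U)$.*

This answers the questions quoted above, with no increase in consistency strength. The method also gives a theorem of ZFC about the indestructible cardinals of Laver [5].

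**Theorem C.** *Suppose that $\kappa$ is supercompact and remains so after every $\kappa$-directed closed set forcing. Then every inner model with the same cardinals as $V$ below $\kappa$ includes $V_\kappa$.*

GCH fails in the model of Theorem A. For (P), this can be avoided.

**Theorem D.** *Assume GCH and that there is a proper class of inaccessible cardinals. Then (P) can be forced while preserving GCH, Vopěnka's Principle, and all supercompact and extendible cardinals.*

### The idea

We code every set into the continuum function, as in McAloon [8] and Reitz [10]. By itself this cannot give (U), since an inner model may omit the sets that make GCH fail. Indeed, if the coding preserves cardinals, the ground model is a counterexample.

The new ingredient is Lemma 1. Suppose we make $2^\rho=\rho^{++}$ and *then* collapse $\rho^{+++}$ to $\rho^{++}$. The lemma shows that every inner model with the correct cardinals must violate GCH at $\rho$. Every such model can therefore read the code.

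**Conventions.** Limit cardinals are uncountable. The terms "$\chi$-closed" and "$\chi$-directed closed" refer to sequences and sets of size less than $\chi$. The posets $\mathrm{Add}(\rho,\gamma)$, $\mathrm{Col}(\rho,\gamma)$ and $\mathrm{Col}(\rho,{<}\gamma)$ have conditions of size less than $\rho$.

## 2. Closed forcing adds no thin sets

For sets of ordinals $x$ and $y$, put
$$x/y=\{\operatorname{otp}(y\cap\beta):\beta\in x\cap y\}.$$
The pair $(y,x/y)$ determines $x\cap y$. If $|y|\le\rho$, then $x/y$ is a bounded subset of $\rho^+$.

**Definition.** Let $\rho$ be an infinite cardinal. A set $x\subseteq\rho^{++}$ is *$\rho$-thin* if there is a family $\mathcal A$ of at most $\rho^+$ bounded subsets of $\rho^+$ with the following property. For every $\xi$ with $0<\xi<\rho^{++}$, there is a surjection $e:\rho^+\to\xi$ such that
$$x/e[\eta]\in\mathcal A\qquad\text{for all }\eta<\rho^+.$$

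**Lemma 1.** *Suppose that $\rho^{<\rho}=\rho$ and $2^\rho\ge\rho^{++}$. In any extension by a $\rho^{++}$-closed forcing, every $\rho$-thin set belongs to the ground model.*

*Proof.* The forcing adds no $\rho^+$-sequences of ground model elements. So it preserves $\rho^+$ and $\rho^{++}$, and all families $\mathcal A$, maps $e$ and sets $x\cap\xi$ as in the definition lie in $V$.

Suppose that $p$ forces that $\dot x\notin V$ and that $\dot x$ is $\rho$-thin, as witnessed by a fixed $\mathcal A\in V$. No extension of $p$ decides all the statements $\beta\in\dot x$. Using closure at limit levels, choose conditions $p_s\le p$ and ordinals $\beta_s<\rho^{++}$ for $s\in{}^{<\rho}2$, such that $p_t\le p_s$ whenever $s\subseteq t$, and
$$p_{s^\frown0}\Vdash\beta_s\notin\dot x,\qquad p_{s^\frown1}\Vdash\beta_s\in\dot x.$$
The set $B=\{\beta_s:s\in{}^{<\rho}2\}$ has size at most $\rho$. Fix $\xi<\rho^{++}$ with $B\subseteq\xi$, and fix a surjection $e:\rho^+\to\xi$.

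For each $b\in{}^\rho2$, take a lower bound of $\langle p_{b\restriction i}:i<\rho\rangle$. Extend it to decide a value $x_b$ for $\dot x\cap\xi$ and a surjection $e_b:\rho^+\to\xi$ witnessing thinness at $\xi$. Then, in $V$,
$$x_b/e_b[\eta]\in\mathcal A\quad(\eta<\rho^+),\tag{2.1}$$
$$b(i)=1\iff\beta_{b\restriction i}\in x_b\quad(i<\rho).\tag{2.2}$$

Both $e$ and $e_b$ map $\rho^+$ onto $\xi$, so $e[\eta]=e_b[\eta]$ for a club of $\eta<\rho^+$. Choose $\eta_b$ in this club with $B\subseteq e[\eta_b]$. By (2.1),
$$b\longmapsto\bigl(\eta_b,\;x_b/e[\eta_b]\bigr)$$
maps ${}^\rho2$ into $\rho^+\times\mathcal A$.

This map is injective. Its value determines $x_b\cap e[\eta_b]$, hence $x_b\cap B$, and hence $b$ by the recursion (2.2). Thus $2^\rho\le\rho^+$, a contradiction. ∎

**Definition.** An infinite cardinal $\rho$ is *marked* if there is an ordinal $\alpha$ of cardinality $\rho^{++}$ such that no $\rho$-thin set codes, via Gödel pairing, a well-ordering of $\rho^{++}$ of type $\alpha$.

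A marked cardinal $\rho$ remains marked in any extension with the same subsets of $\rho^{++}$.

**Lemma 2.** *If $\rho^{<\rho}=\rho$, then the iteration*
$$\mathbb B(\rho)=\mathrm{Add}(\rho,\rho^{++})*\dot{\mathrm{Col}}(\rho^{++},\rho^{+++})$$
*is $\rho$-directed closed and forces that $\rho$ is marked.*

*Proof.* Both steps are $\rho$-directed closed. The first preserves cardinals and yields a model $W$ of $\rho^{<\rho}=\rho$ and $2^\rho\ge\rho^{++}$. The second is $\rho^{++}$-closed in $W$ and gives $\alpha=(\rho^{+++})^W$ cardinality $\rho^{++}$.

No code for a well-ordering of $\rho^{++}$ of type $\alpha$ lies in $W$. By Lemma 1, applied in $W$, no such code is $\rho$-thin. ∎

**Lemma 3.** *Let $M$ be a transitive model of $\tau$ that contains $\rho^{+++}$ and has the correct cardinals in $[\rho,\rho^{+++}]$.*

*(a) If $2^\rho=\rho^+$, then $M\models2^\rho=\rho^+$.*

*(b) If $\rho$ is marked, then $M\models2^\rho>\rho^+$.*

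*Proof.* (a) Otherwise $M$ contains an injection of the true $\rho^{++}$ into $\mathcal P(\rho)$.

(b) Suppose that $M\models2^\rho=\rho^+$. The family $\mathcal A$ of bounded subsets of $\rho^+$ that lie in $M$ then has size $\rho^+$. For $0<\xi<\rho^{++}$, the model $M$ contains a surjection $e:\rho^+\to\xi$. For every $x\subseteq\rho^{++}$ in $M$ and every $\eta<\rho^+$, we have $x/e[\eta]\in\mathcal A$. So every subset of $\rho^{++}$ in $M$ is $\rho$-thin.

But $M$ computes $\rho^{+++}$ correctly, so it contains a code for every ordinal of cardinality $\rho^{++}$. Hence $\rho$ is not marked. ∎

## 3. Coding iterations

Theorems A and D use the same form of iteration. Throughout Sections 3 and 4, $\theta$ is an uncountable strong limit cardinal and GCH holds at all cardinals $\ge\theta$.

The data are as follows.

- A closed unbounded class $\Lambda$ of limit cardinals, with least element $\theta$. We write $\lambda'$ for the next element of $\Lambda$ above $\lambda$.
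- For each $\lambda\in\Lambda$, definitions of two $\lambda^{++}$-directed closed posets $\mathbb Q^0_\lambda$ and $\mathbb Q^1_\lambda$. They will be interpreted in the extension reached at stage $\lambda$.

We use exactly two instances.

**Instance I.** The class $\Lambda$ consists of all limit cardinals $\ge\theta$. The poset $\mathbb Q^0_\lambda$ is trivial, and $\mathbb Q^1_\lambda=\mathbb B(\lambda^{++})$.

**Instance II.** Assume GCH and a proper class of inaccessibles, and let $\theta=\aleph_\omega$. Given $\lambda\in\Lambda$, let $\kappa_0<\kappa_1$ be the first two inaccessibles above $\lambda$. Put $\lambda'=\kappa_1^{+\omega}$ and
$$\mathbb Q^0_\lambda=\mathrm{Col}(\lambda^{+3},{<}\kappa_1),\qquad
\mathbb Q^1_\lambda=\mathrm{Col}(\lambda^{++},{<}\kappa_0)*\dot{\mathrm{Col}}(\kappa_0^+,{<}\kappa_1).$$
At limit steps in the enumeration of $\Lambda$, take suprema.

For $\sigma\in\Lambda$, let $\langle\sigma[i]:i\in\mathrm{Ord}\rangle$ be the increasing enumeration of $\Lambda\setminus(\sigma+1)$, and put $\sigma^*=\sigma[\sigma^{++}]$. Let $\Theta$ be the least closed class that contains $\theta$ and is closed under $\sigma\mapsto\sigma^*$. Every member of $\Lambda\setminus\Theta$ is $\sigma[i]$ for a unique pair $\sigma\in\Theta$, $i<\sigma^{++}$.

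Let $\mathbb P$ be the following Easton support iteration of length Ord. Direct limits are taken at inaccessible stages and at Ord, and inverse limits at all other limit stages.

- At $\sigma\in\Theta$, force with $\mathrm{Add}(\sigma^{++},1)*\dot{\mathbb Q}^0_\sigma$. Let $A_\sigma:\sigma^{++}\to2$ be the function added by the first factor.
- At $\lambda=\sigma[i]$, where $\sigma\in\Theta$ and $i<\sigma^{++}$, force with $\mathbb Q_\lambda^{A_\sigma(i)}$.
- At all other stages, force trivially.

We regard conditions as functions on their supports, so $\mathbb P_{\lambda'}=\mathbb P_{\lambda+1}$. At each stage we use all names below the least sufficient bound on hereditary size, so the definition involves no choices. Let $G$ be generic for $\mathbb P$, and write $G_\alpha=G\cap\mathbb P_\alpha$.

**Lemma 4.** *$V[G]\models\mathrm{ZFC}$, and the following hold for $\lambda\in\Lambda$ and $\sigma\in\Theta$.*

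*(a) $|\mathbb P_\lambda|\le\lambda^+$, and $\mathbb P_{\lambda'}$ has hereditary size less than $\lambda'$.*

*(b) Each tail $\mathbb P_{\lambda,\gamma}$ is $\lambda^{++}$-directed closed in $V[G_\lambda]$. In particular, every $\lambda^+$-sequence of ordinals in $V[G]$ lies in $V[G_\lambda]$, and every subset of $\lambda'$ in $V[G]$ lies in $V[G_{\lambda+1}]$.*

*(c) The cardinal $\lambda$ is a strong limit in $V[G]$. The model $V[G_\lambda]$ has the same cardinals $\ge\lambda$ as $V$ and satisfies GCH at them.*

*(d) Every $a\subseteq\sigma$ in $V[G]$ equals $\{i<\sigma:A_\sigma(\beta+i)=1\}$ for some $\beta<\sigma^{++}$.*

*(e) Every limit point of $\Theta$ is a $\beth$-fixed point, both in $V$ and in $V[G]$.*

*Proof.* (a) Argue by induction. The posets used at stage $\lambda$ have their parameters below the strong limit cardinal $\lambda'$. At a limit point $\lambda$ of $\Lambda$, there are at most $2^\lambda=\lambda^+$ conditions. If $\lambda$ is inaccessible, there are at most $\lambda$.

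(b) We use the standard closure theorem for tails [2, §7]. A tail is $\chi$-directed closed if the initial part is $\chi$-c.c., all later iterands are forced to be $\chi$-directed closed, and inverse limits are taken at all later limit stages of cofinality less than $\chi$. By (a), this applies with $\chi=\lambda^{++}$. As usual, the increasing closure of the tails also gives the forcing theorem and the preservation of ZFC.

(c) By (a) and (b), $\theta$ and each $\lambda'$ remain strong limit cardinals. So do their limits.

If $|\mathbb P_\lambda|\le\lambda$, the second assertion follows from the chain condition and a count of nice names. Otherwise $\lambda$ is a singular limit point of $\Lambda$. The same argument then preserves cardinals $\ge\lambda^{++}$ and bounds the sizes of the power sets of cardinals $\ge\lambda^+$.

For each $\nu<\lambda$, all $\nu$-sequences of ordinals lie in one model $V[G_{\bar\lambda}]$ with $\bar\lambda<\lambda$. This is an extension by a poset of size less than $\lambda$. Hence $(\lambda^+)^V$ does not acquire cofinality less than $\lambda$. Since $\lambda$ is singular, $(\lambda^+)^V$ is not collapsed. For the same reason, $2^\lambda=\lambda^{\operatorname{cf}\lambda}=\lambda^+$ in $V[G_\lambda]$.

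(d) By (b), $a\in V[G_\sigma]$. Any condition in $\mathrm{Add}(\sigma^{++},1)$ can be extended by a copy of the characteristic function of $a$.

(e) In either model, the members of $\Lambda$ are strong limits, so induction gives $|V_\alpha|\le\theta[\alpha]$. Let $\delta$ be a limit point of $\Theta$ and let $\alpha<\delta$. Choose $\sigma\in\Theta$ with $\alpha<\sigma<\delta$. Then $\theta[\alpha]<\sigma^*<\delta$. ∎

By (b) and (c), $\lambda^+$ and $\lambda^{++}$ have the same meaning in $V$ and $V[G]$ for $\lambda\in\Lambda$.

In both instances, *$\Lambda$ is exactly the class of limit cardinals $\ge\theta$ of $V[G]$*. Indeed, its members remain limit cardinals, and the cardinals of $V[G]$ between $\lambda$ and $\lambda'$ have order type $\omega$.

**Lemma 5.** *In $V[G]$, let $M$ be a cardinal-correct transitive set model of $\tau$ of height $\delta>\theta$. Then $\delta$ is a limit point of $\Theta$. If $A_\sigma\in M$ for every $\sigma\in\Theta\cap\delta$, then $M=V_\delta$.*

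*Proof.* The model $M$ computes the $\aleph$-function correctly and is closed under it. By the preceding remark, $\sigma^*<\delta$ whenever $\sigma\in\Theta\cap\delta$. Since $\Theta$ is closed, it is unbounded in $\delta$.

Under the additional hypothesis, Lemma 4(d) shows that $M$ contains every bounded subset of $\delta$. By Lemma 4(e), for each $x\in V_\delta$ the transitive closure of $\{x\}$ is the Mostowski collapse of a relation coded by such a subset. So $V_\delta\subseteq M$. The reverse inclusion holds because $M$ computes ranks correctly. ∎

## 4. Preservation of large cardinals

This section uses Silver's master condition method. We begin with two observations on definability.

- Being a limit point of $\Theta$ is a first-order property of $(V_\delta,\in,\theta)$.
- For such $\delta$, this structure correctly and uniformly defines $\Theta\cap\delta$ and $\langle\mathbb P_\alpha:\alpha<\delta\rangle$.

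**Lemma 6.** *In $V$, let $\alpha<\delta$ be limit points of $\Theta$. Let $j:V_\delta\to V_{\delta_1}$ be elementary with critical point $\kappa$, where $\theta<\kappa<\alpha<j(\kappa)$. Then every $p\in\mathbb P_\alpha$ has an extension $q$ forcing that $j(p)\in G$ and that $j\restriction V_\alpha$ extends to an elementary embedding*
$$j^+:V_\alpha^{V[G]}\to V_{j(\alpha)}^{V[G]}.$$

*Proof.* By the observations above, $j(\mathbb P_\alpha)=\mathbb P_{j(\alpha)}$ and $j(\Theta\cap\kappa)=\Theta\cap j(\kappa)$. If $\Theta\cap\kappa$ were bounded in $\kappa$, it would be fixed by $j$. This is impossible, since $\alpha\in\Theta\cap j(\kappa)$. So $\kappa$ and $j(\kappa)$ are limit points of $\Theta$.

As $\kappa$ is inaccessible, $\mathbb P_\kappa\subseteq V_\kappa$. Hence
$$j(r)\restriction j(\kappa)=j(r\restriction\kappa)=r\restriction\kappa\qquad(r\in\mathbb P_\alpha).$$
For $r\in G_\alpha$, this condition belongs to $G_{j(\kappa)}$. It follows that, in $V[G_{j(\kappa)}]$, the tails
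$$j(r)\restriction[j(\kappa),j(\alpha)),\qquad r\in G_\alpha,$$
form a directed subset of $\mathbb P_{j(\kappa),j(\alpha)}$. This set has size at most $\alpha^+<j(\kappa)$. By Lemma 4(b), there is a name $\dot m$ for a lower bound.

Take $q\in\mathbb P_{j(\alpha)}$ below $(p,\dot m)$. Then $q$ forces $j[G_\alpha]\subseteq G_{j(\alpha)}$, and in particular $j(p)\in G$.

By Lemma 4(b,e), $V_\alpha^{V[G]}=V_\alpha^{V[G_\alpha]}$, and likewise at $j(\alpha)$. The elements of this structure have $\mathbb P_\alpha$-names in $V_\delta$, and $V_\delta$ correctly computes which statements about the structure are forced. The same holds for $j(\alpha)$ and $V_{\delta_1}$. So if $q\in G$, the usual formula $j^+(\dot a^G)=j(\dot a)^G$ defines the required embedding. ∎

**Proposition 7.** *The forcing $\mathbb P$ preserves Vopěnka's Principle and every extendible or supercompact cardinal $\kappa>\theta$.*

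*Proof.* Brooke-Taylor [1] proved that Vopěnka's Principle is preserved by every definable Easton support iteration of set forcings whose iterands are, for each $\chi$, eventually forced to be $\chi$-directed closed. This applies to $\mathbb P$.

For the other assertions, fix $p\in\mathbb P$. Take arbitrarily large limit points $\alpha<\delta$ of $\Theta$ with $\kappa<\alpha$ and $p\in\mathbb P_\alpha$.

Suppose that $\kappa$ is extendible. Choose an elementary $j:V_\delta\to V_{\delta_1}$ with critical point $\kappa$ and $j(\kappa)>\delta$. By Lemma 6, some $q\le p$ forces that there is an extendibility embedding with domain $V_\alpha^{V[G]}$. By density, $\kappa$ is extendible in $V[G]$.

Suppose that $\kappa$ is supercompact. We use Magidor's characterization [7] in the following standard form.

- If $\kappa$ is supercompact, $\delta>\kappa$ and $z\in V_\delta$, then there are $\bar\delta<\kappa$ and an elementary $j:V_{\bar\delta}\to V_\delta$ with $j(\operatorname{crit}j)=\kappa$ and $z\in\operatorname{ran}j$.
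- Conversely, if such embeddings exist for arbitrarily large $\beth$-fixed points $\delta$, with no requirement on $z$, then $\kappa$ is supercompact.

Choose $j$ with $\theta,\alpha,p$ in its range, say $j(\bar\alpha)=\alpha$ and $j(\bar p)=p$. Then $\theta<\operatorname{crit}j<\bar\alpha<\kappa$. By elementarity, $\bar\alpha$ and $\bar\delta$ are limit points of $\Theta$.

Apply Lemma 6 to $\bar p$. The resulting condition forces $p\in G$, so it is compatible with $p$. It also forces that there is an elementary embedding $V_{\bar\alpha}^{V[G]}\to V_\alpha^{V[G]}$ sending its critical point to $\kappa$. By density, $\kappa$ is supercompact in $V[G]$. ∎

## 5. Proofs of Theorem A, Corollary B and Theorem C

In this section $\mathbb P$ is Instance I.

**Lemma 8.** *In $V[G]$, let $\sigma\in\Theta$. Let $M$ be a transitive model of $\tau$ that contains $\sigma^*$ and has the correct cardinals in $[\sigma,\sigma^*]$. Then $A_\sigma\in M$, and hence $\mathcal P(\sigma)\subseteq M$.*

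*Proof.* Let $i<\sigma^{++}$, and put $\lambda=\sigma[i]$ and $\rho_i=\lambda^{++}$. By Lemma 4(c), the model $V[G_\lambda]$ satisfies $\rho_i^{<\rho_i}=\rho_i$ and $2^{\rho_i}=\rho_i^+$.

If $A_\sigma(i)=0$, stage $\lambda$ is trivial, so $2^{\rho_i}=\rho_i^+$ in $V[G_{\lambda+1}]$. If $A_\sigma(i)=1$, then $\rho_i$ is marked in $V[G_{\lambda+1}]$, by Lemma 2. Either conclusion persists to $V[G]$, because no further subsets of $\lambda'=\lambda^{+\omega}$ are added. Lemma 3 now gives
$$A_\sigma(i)=1\iff M\models 2^{\rho_i}>\rho_i^+.$$

The map $i\mapsto\rho_i$ is definable in $M$ from $\sigma$, since $\rho_i$ is the double successor of the $i$-th limit cardinal above $\sigma$. So $A_\sigma\in M$ by Separation. Lemma 4(d) gives the last assertion. ∎

**Proof of Theorem A.** The preservation assertions follow from Lemma 4 and Proposition 7. Work in $V[G]$.

(1) Each $V_\delta$ with $\delta=\beth_\delta$ is a cardinal-correct model of $\tau$. Conversely, let $M$ be a cardinal-correct transitive model of $\tau$ of height $\delta>\theta$. By Lemma 5, $\delta$ is a limit point of $\Theta$, and hence a $\beth$-fixed point. By Lemma 8, $A_\sigma\in M$ for all $\sigma\in\Theta\cap\delta$. By Lemma 5 again, $M=V_\delta$.

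(2) If an inner model $M$ has the correct cardinals above some ordinal, Lemma 8 applies to all sufficiently large $\sigma\in\Theta$. Thus $M$ contains every set of ordinals, and therefore every set. No definability assumption on $M$ is needed.

(3) Suppose that $V\models\mathrm{GCH}$. Then GCH holds in $V[G]$ at all cardinals $\le\theta$. Put $\tau^*=\tau\wedge\neg\mathrm{GCH}$.

By Lemma 3(a), a cardinal-correct transitive set model of $\tau^*$ has height greater than $\theta$. By (1), it is some $V_\delta$ with $\delta=\beth_\delta$. On the other hand, GCH fails in $V[G]$, because $A_\theta$ takes the value $1$. So $V_\delta\models\tau^*$ for all sufficiently large $\beth$-fixed points $\delta$. Therefore
$$y=\mathcal P(x)\iff\exists M\,\bigl[M\text{ is transitive and cardinal-correct},\ x,y\in M,\ M\models\tau^*\wedge y=\mathcal P(x)\bigr].\tag{5.1}$$
The expression in brackets is $\Delta_0$ in $\{\in,\mathrm{Card}\}$, and the formula has no parameters. This proves (P). ∎

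**Proof of Corollary B.** Each listed hypothesis, if consistent, is consistent with GCH. This is due to Menas [9] for supercompact cardinals, Tsaprounis [13] for extendible cardinals, Brooke-Taylor [1] for Vopěnka's Principle, and Dimonte and Friedman [3] for $I_0$.

In the first three cases, apply Theorem A with $\theta=\aleph_\omega$. If $I_0$ holds at $\lambda$, take $\theta>\lambda$. Then $L(V_{\lambda+1})$ is unchanged, and the same embedding witnesses $I_0$.

Finally, suppose that $\exists x\,\psi(x)$ holds, where $\psi$ is $\Pi_1$. Take $\theta=\beth_\theta$ above the rank of a witness. The set $V_\theta=H_\theta$ is unchanged, and it is $\Sigma_1$-elementary in both universes. So the witness is preserved. ∎

**Proof of Theorem C.** Fix $\nu<\kappa$. Let $\psi(\nu,\gamma)$ be the statement:

> Every transitive set model of $\tau$ that contains $\gamma$ and has the correct cardinals $\le\gamma$ contains every subset of $\nu$.

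This is $\Pi_1$ in $\nu$, $\gamma$ and $\mathrm{Card}\cap(\gamma+1)$. Hence $\exists\gamma\,\psi(\nu,\gamma)$ is $\Sigma_2$.

First force with a set-sized initial segment of the canonical GCH iteration above $\kappa$. Take it long enough that GCH holds from $\kappa$ up to the next $\aleph$-fixed point of the extension. There, put $\theta=\kappa^{+\omega}$ and force with $\mathbb P_{\theta^*}$.

The analysis of $\mathbb P_{\theta^*}$ uses GCH only in this interval. So the proof of Lemma 8, with $\sigma=\theta$, shows that $\psi(\nu,\theta^*)$ holds in the resulting model.

The combined forcing is $\kappa$-directed closed. Thus $V_\kappa$ is unchanged and $\kappa$ remains supercompact. In particular, $V_\kappa$ is $\Sigma_2$-elementary in the extension. Hence $V_\kappa\models\psi(\nu,\gamma)$ for some $\gamma<\kappa$. Since $V_\kappa\prec_{\Sigma_1}V$, the statement $\psi(\nu,\gamma)$ holds in $V$.

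If $M$ is an inner model with the correct cardinals below $\kappa$, apply this statement to $V_\kappa^M$ to get $\mathcal P(\nu)\subseteq M$. As $\nu<\kappa$ was arbitrary, $V_\kappa\subseteq M$. ∎

## 6. Proof of Theorem D

For a successor cardinal $\chi$, let $\mathrm{KH}(\chi)$ assert that there is a tree of height $\chi$ with levels of size less than $\chi$ and at least $\chi^+$ cofinal branches. This statement is upward absolute from cardinal-correct transitive models of $\tau$.

If $\chi$ is a successor cardinal and $\kappa>\chi$ is inaccessible, then
$$\mathrm{Col}(\chi,{<}\kappa)\ \text{ forces }\ \neg\mathrm{KH}(\chi)\wedge\mathrm{KH}(\chi^+).\tag{6.1}$$
The first conjunct is Silver's theorem [12], whose proof applies to every successor $\chi$. The second is witnessed by the ground model tree ${}^{<\kappa}2$.

Force with Instance II. Proposition 7 gives the preservation of large cardinals. By Lemma 4(c), GCH holds from $\lambda$ upward in $V[G_\lambda]$. The Cohen forcing and Lévy collapses used at stage $\lambda$ preserve this. By Lemma 4(b), GCH holds in $V[G]$.

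By (6.1):

- $\mathbb Q^0_\lambda$ forces $\neg\mathrm{KH}(\lambda^{+3})\wedge\mathrm{KH}(\lambda^{+4})$.
- $\mathbb Q^1_\lambda$ forces $\mathrm{KH}(\lambda^{+3})\wedge\neg\mathrm{KH}(\lambda^{+4})$.

In the second case, the first collapse makes $\kappa_0=\lambda^{+3}$ and gives $\mathrm{KH}(\kappa_0)$. The second collapse preserves this and gives $\neg\mathrm{KH}(\kappa_0^+)$.

By Lemma 4(b), later stages do not change these statements. So in $V[G]$, exactly one of $\mathrm{KH}(\lambda^{+3})$ and $\mathrm{KH}(\lambda^{+4})$ holds at each limit cardinal $\lambda$.

Now let $\tau^*$ be the conjunction of $\tau$ with
$$\text{“for every limit cardinal }\lambda,\ \mathrm{KH}(\lambda^{+3})\text{ or }\mathrm{KH}(\lambda^{+4})\text{”}.$$
In $V[G]$, every $V_\delta$ with $\delta=\beth_\delta$ satisfies $\tau^*$.

Conversely, let $M$ be a cardinal-correct transitive set model of $\tau^*$. Its height $\delta$ exceeds $\aleph_\omega$. By upward absoluteness, the alternative that $M$ satisfies at each $\lambda$ is the true one. Thus, for $\sigma\in\Theta\cap\delta$ and $i<\sigma^{++}$,
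$$A_\sigma(i)=1\iff M\models\mathrm{KH}(\sigma[i]^{+3}).$$
Hence $A_\sigma\in M$, and Lemma 5 gives $M=V_\delta$. Formula (5.1), with this $\tau^*$, proves (P). ∎

## 7. The Härtig quantifier

Recall that $Iuv\,(\varphi(u),\psi(v))$ says that $\varphi$ and $\psi$ define sets of the same cardinality.

**Corollary 9.** *In the models of Theorem A(3) and Theorem D, there is an $L(I)$-sentence $\Phi$ in the vocabulary $\{\in\}$ that has arbitrarily large models, each isomorphic to some $V_\delta$ with $\delta=\beth_\delta$. Consequently, $L(I)$ and second-order logic are $\Delta$-equivalent. They also have many-one equivalent validity problems, the same Löwenheim number, and the same strong compactness cardinals.*

*Proof.* Let $\Phi$ be the conjunction of the relevant $\tau^*$ with
$$\forall x\,\forall y\,\bigl(Iuv\,(u\in x,\,v\in y)\to\text{“there is a bijection from $x$ to $y$”}\bigr).$$
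It holds in $V_\delta$ for all sufficiently large $\beth$-fixed points $\delta$.

Let $(M,E)\models\Phi$. Following Lindström's idea [6], assign to each $a\in M$ the true cardinality of the set of $E$-predecessors of $(\aleph_{\operatorname{rank}(a)})^M$. This assignment is strictly increasing along $E$, so $E$ is well-founded. The transitive collapse of $M$ is a cardinal-correct model of $\tau^*$, and so is a $V_\delta$ as required.

We may assume that vocabularies are relational and do not contain $\in$. Given a second-order sentence $\varphi$, form a first-order sentence $\varphi^a$ with a new constant $a$ as follows. Restrict individual quantifiers to the elements of $a$, and let $n$-ary relation quantifiers range over the subsets of $a^n$.

For any second-order theory $T$, the models of $T$ are, up to isomorphism, exactly the relativized reducts of the models of
$$\{\Phi,\ a\ne\varnothing\}\cup\{\varphi^a:\varphi\in T\}.$$
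Conversely, the quantifier $I$ is second-order definable. These two effective translations give all the stated consequences. ∎

In particular, by Magidor's theorem [7], the least strong compactness cardinal of $L(I)$ in these models is the least extendible cardinal, if there is one.

The proof of (U) depends on failures of GCH. I do not know whether (U) is consistent with GCH together with a supercompact cardinal.

## References

1. A. D. Brooke-Taylor, Indestructibility of Vopěnka's Principle, *Arch. Math. Logic* 50 (2011).
2. J. Cummings, Iterated forcing and elementary embeddings, in *Handbook of Set Theory*, Springer, 2010.
3. V. Dimonte and S.-D. Friedman, Rank-into-rank hypotheses and the failure of GCH, *Arch. Math. Logic* 53 (2014).
4. J. D. Hamkins, Gap forcing, *Israel J. Math.* 125 (2001). The tree of conditions in Lemma 1 is modelled on arguments in this paper and in [12].
5. R. Laver, Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing, *Israel J. Math.* 29 (1978).
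6. P. Lindström, First order predicate logic with generalized quantifiers, *Theoria* 32 (1966).
7. M. Magidor, On the role of supercompact and extendible cardinals in logic, *Israel J. Math.* 10 (1971).
8. K. McAloon, Consistency results about ordinal definability, *Ann. Math. Logic* 2 (1971).
9. T. K. Menas, Consistency results concerning supercompactness, *Trans. Amer. Math. Soc.* 223 (1976).
10. J. Reitz, The Ground Axiom, *J. Symbolic Logic* 72 (2007).
11. F. Schlutzenberg, Power $\Sigma_1$ in Card with two Woodin cardinals, arXiv:2505.05243 (2025).
12. J. Silver, The independence of Kurepa's conjecture and two-cardinal conjectures in model theory, in *Axiomatic Set Theory*, Proc. Sympos. Pure Math. XIII, Part I, 1971.
13. K. Tsaprounis, On extendible cardinals and the GCH, *Arch. Math. Logic* 52 (2013).
14. J. Väänänen, Two axioms of set theory with applications to logic, *Ann. Acad. Sci. Fenn. Ser. A I Math. Dissertationes* 20 (1978).
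15. J. Väänänen, Generalized quantifiers in models of set theory, in *Patras Logic Symposion*, North-Holland, 1982, 359–371.
16. J. Väänänen and P. D. Welch, When cardinals determine the power set: inner models and Härtig quantifier logic, *Math. Log. Quart.* 69 (2023), 460–471; arXiv:2110.13294.
17. B. Veličković, Forcing axioms and stationary sets, *Adv. Math.* 94 (1992).
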